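\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Sharp threshold and optimal rate for the convergence of moderately self-interacting diffusions\\ to the uniform distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a diffusion on a compact $n$-dimensional Riemannian manifold that interacts with its normalized occupation measure $\mu_t$ through a centered, normalized, smooth Mercer kernel, with a weight satisfying $0\le\beta(t)\le a\log t$ and $|\beta'(t)|\le Ct^{-\gamma}$, where $0<\gamma\le1$. For kernels of finite rank, Holbach and Raimond proved that $\mu_t$ converges to the uniform distribution if $a<\gamma/(4(n+3))$, and suggested that the restriction on $a$ is technical. We show that a restriction is necessary and that the threshold is $a=4\gamma$ on every manifold. If $a<4\gamma$, or $a=4\gamma<4$, then $\mu_t$ converges almost surely for every kernel, with exact exponent $1/2$ for every bounded test function that is not almost everywhere constant. If $a>4\gamma$, a kernel of rank one can trap $X$ forever. We also improve the bounds for weights that take negative values, and show that no threshold exists for kernels that commute with the Laplacian.
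\end{abstract}

\section{Introduction and main result}

Throughout, $\M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge1$, and $\cU(dx)=dx$ is its normalized volume. We study the self-interacting diffusion
\begin{equation}\label{eq:sde}
dX_t=\sqrt2\,dW_t(X_t)-\beta(t)\nabla V_{\mu_t}(X_t)\,dt,\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds,
\end{equation}
started at an arbitrary point. Here $V_\mu(x)=\int V(x,y)\mu(dy)$, the weight $\beta\colon[0,\infty)\to\R$ is continuous, and the Brownian vector field $W$ is normalized so that $X$ has generator $\Delta$ when $\beta=0$. We write $(\cF_t)$ for the filtration. The letters $C,c,t_0$ stand for positive deterministic constants, not necessarily the same at each occurrence. The polynomial order of a function $\phi$ of time is
\[
\ord(\phi)=\limsup_{t\to\infty}\frac{\log|\phi_t|}{\log t}.
\]

We use three assumptions. Each is implied by its counterpart in the paper \cite{HR} of Holbach and Raimond.

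\begin{ass}\label{ass:V}
$V(x,y)=v(x)\cdot v(y)$, where $v$ is a smooth map from $\M$ to a separable Hilbert space $\cH$, with $\|v\|_\infty=1$ and $\cU(v)=0$.
\end{ass}

Taking for $\cH$ the reproducing kernel Hilbert space shows that this covers all smooth Mercer kernels with $V_\cU=0$ and $\max_xV(x,x)=1$. In \cite{HR}, $\cH$ is finite-dimensional.

\begin{ass}\label{ass:beta}
$\beta$ is differentiable, and for some $a>0$ and $\gamma\in(0,1]$,
\[
|\beta(t)|\le a\log t,\qquad|\beta'(t)|\le Ct^{-\gamma}\qquad(t\ge t_0).
\]
\end{ass}

For $z\in\cH$, let $\Pi(z)$ be the probability measure proportional to $e^{-z\cdot v(x)}dx$, and put
\[
\Lambda_0=\|\Cov_\cU(v)\|,\qquad
\Lambda_*=\sup_{z\ne0}\frac{-z\cdot\Pi(z)(v)}{|z|^2},\qquad
\Lambda=\sup_z\|\Cov_{\Pi(z)}(v)\|,
\]
with operator norms. Since $-\Pi(z)(v)=\int_0^1\Cov_{\Pi(sz)}(v)z\,ds$, we have $\Lambda_0\le\Lambda_*\le\Lambda$. The next assumption appears in \cite{HR} with $\Lambda$ in place of $\Lambda_*$.

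\begin{ass}\label{ass:low}
$\beta(t)\ge-\beta_0$ for $t\ge t_0$, where $0\le\beta_0<1/\Lambda_*$.
\end{ass}

Let $K$ be the closed convex hull of $v(\M)$, a compact subset of the unit ball. For $m\in K$ set
\[
G_m(x)=m\cdot v(x)-|m|^2.
\]
If $m\neq0$, then $G_m$ has negative mean, and we define
\[
D(m)=\sup_{x\in\M}\ \inf_{\omega}\ \max_{s}\big(G_m(\omega_s)-G_m(x)\big),
\]
where $\omega$ ranges over the continuous paths from $x$ to $\{G_m<0\}$. Let $D(0)=0$ and $D=\sup_{m\in K}D(m)$. For every kernel,
\begin{equation}\label{eq:quarter}
\max G_m\le|m|-|m|^2,\qquad\text{hence}\qquad D(m)\le|m|-|m|^2\le\tfrac14.
\end{equation}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:V}--\ref{ass:low} hold. Suppose that
\[
aD<\gamma\quad\text{(which is automatic if $a<4\gamma$)},\qquad\text{or}\qquad a=4\gamma\text{ and }\gamma<1.
\]
Then for every bounded measurable $f$ from $\M$ to a separable Hilbert space, almost surely
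\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\frac{\log|(\mu_t-\cU)(f)|}{\log t}\le-\eta,\qquad\eta=\min\Big\{\frac12,\,1-\Lambda_0\beta_0\Big\}.
\end{equation}
If $\eta=1/2$, equality holds in \eqref{eq:main} unless $f$ is almost everywhere constant.
\end{thm}

The bound $4\gamma$ cannot be raised, for any $\gamma$ or on any manifold.

\begin{thm}\label{thm:trap}
Let $\gamma\in(0,1]$ and $a>4\gamma$. On every $\M$ there are a real-valued $v$ satisfying Assumption \ref{ass:V} and a smooth weight $\beta\ge0$ satisfying Assumption \ref{ass:beta} such that, with positive probability, $X_t$ stays in a fixed ball of volume at most $1/4$ for all $t\ge1$. On this event $\mu_t$ does not converge to $\cU$. If $a>4$, one can take $\beta(t)=b\log(t+1)$ with any $b\in(4,a)$.
\end{thm}

\begin{remark}
The main theorem of \cite{HR} requires $\gamma>2a\kappa$, where $\kappa=2(n+3)$ is admissible. It gives the exponent $\min\{\gamma/2-a\kappa,\,1-\Lambda\beta_0\}$ for smooth $f$. By the two theorems above, the best constant in the condition $\gamma>2a\kappa$ is $\kappa=1/8$ in every dimension, and the exponent does not deteriorate with $a$ or $\gamma$.

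Whether convergence holds for all admissible kernels and weights is thus decided for every pair $(a,\gamma)$ except $(4,1)$, which remains open. We do not claim that $aD<\gamma$ is sharp for each individual kernel; see Section \ref{sec:diag}.
\end{remark}

\begin{remark}
For $s>n/2$, the map $f(x)=\delta_x$ into the Sobolev space $H^{-s}(\M)$ is continuous. Hence $\|\mu_t-\cU\|_{H^{-s}}\le t^{-\eta+o(1)}$ almost surely. In particular, the rate is uniform over the unit ball of $H^s(\M)$.
\end{remark}

\begin{example}[Moderate self-repulsion]
Let $\beta(t)=b\log(t+1)$. For $0\le b<4$ and every kernel, $\mu_t$ converges to $\cU$ with exponent exactly $1/2$. For each $b>4$, convergence fails for some kernel.
\end{example}

\begin{example}[The sphere]
Let $\M=\mathbb S^n$ and $v(x)=x$. Following meridians shows that $D=0$, so all $a>0$ and $\gamma\in(0,1]$ are allowed. By \cite[Section 3]{HR}, $\Pi(z)(v)=-\rho(|z|)z/|z|$, where $\rho(r)/r$ decreases from $1/(n+1)$. Hence $\Lambda_0=\Lambda_*=1/(n+1)$, and every $\beta_0<n+1$ is allowed.
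\end{example}

\subsection{Context}

Constant weights were treated by Bena\"im, Ledoux and Raimond \cite{BLR} and by Bena\"im and Raimond \cite{BR3,BR4}. These works include convergence for Mercer kernels and a central limit theorem. Logarithmic weights were introduced by Raimond \cite{R}, and the self-repelling case was studied in \cite{HR}, which is the closest work to ours and the best result we know of in this regime. Both papers solve a Poisson equation for the frozen drift. The available bounds on its solution are exponential in $\beta$, and this is the source of the constant $\kappa$.

For $\beta(t)=bt$, Bena\"im and Gauthier \cite{BG} proved ergodicity when $V$ has finite rank and is diagonal in an eigenbasis of $\Delta$. Their proof rests on an explicit Gaussian invariant measure, in the spirit of \cite{TTV}. See \cite{BCG} for infinite rank on the circle and \cite{L} for relaxation times. Gauthier and Monmarch\'e \cite{GM} showed, again for linear weights, that a kernel of rank one on the circle can localize the process at a local minimum where $v$ is positive. This trap is the starting point of Theorem \ref{thm:trap}.

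It is suggested in \cite[Section 1.1]{HR} that enlarging a self-repelling weight should preserve convergence to $\cU$. This is false in general: there is a kernel for which convergence holds with $\beta(t)=\log(t+1)$ and fails with $\beta(t)=5\log(t+1)$. For diagonal kernels, in contrast, we prove convergence in Section \ref{sec:diag} for all logarithmic weights $\beta\ge0$ and all weights $bt^\theta$ with $b>0$ and $0\le\theta\le1$.

We borrow three further ideas. The constant $D$ is a variant of the critical depth in simulated annealing \cite{Haj,HKS}. Deviation bounds from the $L^2$ norm of a Feynman--Kac semigroup are classical; see \cite{Wu}. Our example for $\gamma<1$ is a temperature ratchet, a mechanism familiar in physics \cite{RH}.

\subsection{Outline of proof}

We use the notation
\[
m_t=\mu_t(v),\qquad Y_t=tm_t,\qquad g(t)=\beta(t)/t,\qquad Z_t=\beta(t)m_t=g(t)Y_t.
\]
The drift in \eqref{eq:sde} is $-\nabla(Z_t\cdot v)=-\beta(t)\nabla G_{m_t}$, and
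\begin{equation}\label{eq:m}
\dot m_t=\frac{v(X_t)-m_t}{t},\qquad\frac{d}{dt}|m_t|^2=\frac2t\,G_{m_t}(X_t).
\end{equation}
To make $|m_t|$ decrease, $X$ need not reach equilibrium. It only has to leave the wells in which $G_{m_t}\ge0$. By \eqref{eq:quarter} this takes a time of about $t^{a/4}$ at most, whereas the weight changes on the time scale $t^\gamma$. This explains the threshold.

Section \ref{sec:frozen} expresses the escape from these wells as a one-sided Poincar\'e inequality. Section \ref{sec:time} transfers it to the process by an $L^2$ estimate in the joint variable $(X,Y)$. In Section \ref{sec:end} we deduce that $m_t$ decays at some polynomial rate. The drift then tends to zero, and an expansion around Brownian motion gives the exponent $\eta$. Theorem \ref{thm:trap} is proved in Section \ref{sec:trap}.

\section{Proof of the main result}

Assumptions \ref{ass:V}--\ref{ass:low} are in force in this section, except in Lemmas \ref{lem:FK} and \ref{lem:transfer}, which need only Assumption \ref{ass:V}.

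\subsection{Dealing with a frozen potential}\label{sec:frozen}

We say that $\mathsf P_T(m,w,\ell)$ holds if
\begin{equation}\label{eq:P}
\int(G_m+w)\,u^2e^{-bG_m}dx\le\ell\int|\nabla u|^2e^{-bG_m}dx
\end{equation}
for all $u\in C^1(\M)$ and all $b\in[-\beta_0,a\log(2T)]$.

\begin{prop}\label{prop:static}
\leavevmode
\begin{enumerate}
\item Let $K'\subset K$ be compact, and suppose that $d=\sup_{m\in K'}D(m)$ satisfies $ad<\gamma$. There are $c\in(0,1)$ and $\gamma'\in(0,\gamma)$ such that, for large $T$, $\mathsf P_T(m,c|m|^2,T^{\gamma'})$ holds for all $m\in K'$.
\item Let $a=4\gamma$. For large $T$, $\mathsf P_T(m,1/\log T,CT^\gamma/\log T)$ holds for all $m\in K$ with $|m|\ge1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\pi=\Pi(bm)$, which is proportional to $e^{-bG_m}dx$, and normalize $\pi(u^2)=1$.

1.) Suppose that $|b||m|\le\frac\gamma4\log T$. Comparing $\pi$ with $\cU$ gives
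\[
\Var_\pi(u)\le Ce^{2|b||m|}\pi(|\nabla u|^2)\le CT^{\gamma/2}\pi(|\nabla u|^2).
\]
Let $\phi=m\cdot v$. For $b\ge0$ we have $\pi(\phi)\le0$, because $\pi(\phi)$ is nonincreasing in $b$ and vanishes at $b=0$. For $b<0$ we have $\pi(\phi)\le\Lambda_*\beta_0|m|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\pi(\phi u^2)-\pi(\phi)=\pi\big((\phi-\pi(\phi))(u^2-\pi(u)^2)\big)\le4\|\phi\|_\infty\Var_\pi(u)^{1/2}.
\end{equation}
With $c_1=(1-\Lambda_*\beta_0)/2$, it follows that
\[
\pi\big((G_m+c_1|m|^2)u^2\big)\le-c_1|m|^2+4|m|\Var_\pi(u)^{1/2}\le CT^{\gamma/2}\pi(|\nabla u|^2).
\]
This proves both claims for such $b$ and $m$. For large $T$, we may therefore assume from now on that $b\ge\frac\gamma4\log T$ and $|m|\ge\gamma/(8a)$.

2.) For the first claim, fix $\eps>0$ with $a(d+\eps)<\gamma$, and let $K''=K'\cap\{|m|\ge\gamma/(8a)\}$. We show that for each $(m^0,x^0)\in K''\times\M$ there are a ball $O$ around $x^0$ and $\theta\in(0,1)$ such that one of the following holds for all $m$ near $m^0$. Either $G_m\le-\theta$ on $O$, or
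\begin{equation}\label{eq:local}
\pi(u^21_O)\le Ce^{b(d+\eps)}\pi(|\nabla u|^2)+Ce^{-b\theta}\qquad\text{for all }b\ge0.
\end{equation}
If $G_{m^0}(x^0)<0$, the first alternative holds by continuity. Otherwise, take a path from $x^0$ to $\{G_{m^0}<0\}$ along which $G_{m^0}<G_{m^0}(x^0)+d+\eps$. Choose a connected open neighborhood $\Omega$ of the path, small balls $O,O'\Subset\Omega$ around its endpoints, and $\theta$ such that, for $m$ near $m^0$,
\[
\sup_\Omega G_m\le\inf_OG_m+d+\eps,\qquad\sup_{O'}G_m\le\inf_OG_m-\theta.
\]
The Poincar\'e inequality along a chain of balls in $\Omega$ gives $\int_Ou^2\le C\int_\Omega|\nabla u|^2+C\int_{O'}u^2$. Inserting the weight $e^{-bG_m}$ yields \eqref{eq:local}.

Finitely many of these neighborhoods cover $K''\times\M$. Let $\theta$ now be the smallest of the associated constants. Then \eqref{eq:local} holds with $\{G_m>-\theta\}$ in place of $O$, uniformly in $m\in K''$. Since $G_m\le-\theta+2\cdot1_{\{G_m>-\theta\}}$, we get for large $T$
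\[
\pi\big((G_m+\theta/2)u^2\big)\le CT^{a(d+\eps)}\pi(|\nabla u|^2).
\]
Take $c=\min\{c_1,\theta/2\}$ and $\max\{\gamma/2,a(d+\eps)\}<\gamma'<\gamma$.

3.) For the second claim, let $w=1/\log T$ and $S=\{m\cdot v\le1/32\}$. As $m\cdot v\ge-1$ has mean zero, $\cU(S)\ge1/33$. The Poincar\'e inequality on $\M$ therefore gives $\int u^2\le C\int|\nabla u|^2+C\int_Su^2$. On $S$ we have $G_m\le-1/32$, so $(G_m+w)e^{-bG_m}\le-1/64$ for large $T$. On all of $\M$ we have $(G_m+w)e^{-bG_m}\le e^{bw}/b\le C/b$. Hence, for large $T$,
\[
\int(G_m+w)u^2e^{-bG_m}\le\frac Cb\int u^2-\frac1{64}\int_Su^2\le\frac Cb\int|\nabla u|^2\le\frac{Ce^{b/4}}b\int|\nabla u|^2e^{-bG_m},
\]
where the last step is \eqref{eq:quarter}. Finally, $e^{b/4}/b\le CT^\gamma/\log T$.
\end{proof}

\subsection{Dealing with the time dependence}\label{sec:time}

We now show that \eqref{eq:P} forces $|m_t|$ to decrease.

\begin{prop}\label{prop:window}
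Let $\delta>0$, and let $\ell=\ell(T)$ satisfy $1\le\ell\le T^{1-4\delta}$ and $\ell=o(T^\gamma)$. Put $h=T^{1-\delta}$, and let $w\in[0,1]$ be $\cF_T$-measurable. For large $T$, on the event that $\mathsf P_T(m_T,w,\ell)$ holds,
\[
\PP\Big(|m_{T+h}|^2>|m_T|^2+\frac hT\big(T^{-\delta/2}-w\big)\,\Big|\,\cF_T\Big)\le T^{-3}.
\]
\end{prop}

We first reduce to finite dimension. Let $1,e_1,e_2,\dots$ be an orthonormal eigenbasis of $L^2(\cU)$, with $-\Delta e_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\dots$. Given $\delta\in(0,1)$ and $T$, let $N=\lceil T^\delta\rceil$. Let $P$ be the orthogonal projection of $\cH$ onto the span $\cH_T$ of the vectors $\cU(e_kv)$, $k\le N$, and set $\bar v=Pv$. Since $v$ is smooth, $|\cU(e_kv)|$ decays faster than any power of $k$, while $\|e_k\|_{C^1}$ grows at most polynomially. Thus
\begin{equation}\label{eq:trunc}
\|v-\bar v\|_{C^1}=O(T^{-j})\qquad\text{for every }j.
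\end{equation}
On $\M\times\cH_T$, consider the operators
\[
L_r=\Delta_x-g(r)\nabla(y\cdot\bar v)\cdot\nabla_x+\bar v(x)\cdot\nabla_y.
\]

\begin{lem}\label{lem:FK}
Suppose that $g$ is bounded on $[t_0,\infty)$. Let $t_0\le s<s+1<t\le2T$, with $|\beta|\le C\log T$ on $[s,s+1]$. Condition on $\cF_s$, and let $B=\{y\in\cH_T:|y-PY_s|\le4(t-s)\}$. Let $F\in C^\infty(\M)$, and let $\nu_r(x,y)>0$ be smooth in $(x,y)$ and Lipschitz in $r$. Assume the following.
\begin{enumerate}
\item[(a)] For almost every $r\in[s+1,t]$ and all $C^2$ functions $u$ supported in $\M\times B$,
\[
\iint\big(2\nu_r\,u(L_r+F)u-u^2\partial_r\nu_r\big)\,dx\,dy\le0.
\]
\item[(b)] $\nu_t\le T^C$ on $\M\times B$, and almost surely $\nu_{s+1}(\cdot,PY_{s+1}+\xi)\ge T^{-C}$ for all $\xi\in\cH_T$ with $|\xi|\le T^{-9}$.
\end{enumerate}
Then, for $T$ beyond a deterministic threshold,
\[
\PP\Big(\int_{s+1}^tF(X_r)\,dr>T^{2\delta}\,\Big|\,\cF_s\Big)\le T^{-3}.
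\]
\end{lem}

\begin{proof}
All probabilities are conditional on $\cF_s$. Let $\xi$ be independent of $X$ and uniform on a centered cube of side $T^{-10}$ in $\cH_T$, so that $|\xi|\le T^{-9}$. Put $\bar Y_r=PY_r+\xi$. Let $\mathbb Q$ be the law obtained by changing the drift of $X$ on $[s+1,t]$ to $-g(r)\nabla(\bar Y_r\cdot\bar v)$. By \eqref{eq:trunc}, the two drifts differ by at most $CT^{-9}$. Girsanov's theorem and Pinsker's inequality bound the total variation distance between $\PP$ and $\mathbb Q$ by $CT^{-8}$. Under $\mathbb Q$, the pair $(X,\bar Y)$ is a diffusion with generator $L_r$ on $[s+1,t]$.

On $[s,s+1]$ the drift is $O(\log T)$. By Girsanov's theorem, Cauchy--Schwarz and the boundedness of the heat kernel at time one, $X_{s+1}$ has a density $p$ with $\|p\|_2\le e^{C\log^2T}$. Thanks to $\xi$, the pair $(X_{s+1},\bar Y_{s+1})$ has a density $\rho(x,y)\le T^{10N}p(x)$. Hence $\|\rho\|_2^2\le T^{10N}\|p\|_2^2$.

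Choose a smooth $\chi\colon\cH_T\to[0,1]$ that equals $1$ within distance $2(t-s)$ of $PY_s$ and vanishes beyond distance $3(t-s)$. For the diffusion with generator $L_r$, let
\[
u_r(x,y)=\E_{r,x,y}\Big[\chi(\bar Y_t)\exp\int_r^tF(X_\sigma)\,d\sigma\Big].
\]
Since $|\bar v|\le1$, $u_r$ is supported in $\M\times B$. The coefficients are smooth in space and continuous in time, so $u$ is a classical solution of the backward equation $\partial_ru=-(L_r+F)u$. By (a), $\iint u_r^2\nu_r$ is nondecreasing in $r$, and by (b) its final value is at most $T^C(12T)^N$. Cauchy--Schwarz and the lower bound in (b) now give
\[
\E^{\mathbb Q}\exp\int_{s+1}^tF(X_r)\,dr=\iint\rho\,u_{s+1}\le T^C\|\rho\|_2\Big(\iint u_{s+1}^2\nu_{s+1}\Big)^{1/2}\le e^{CT^\delta\log T}.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
Write $m=m_T$, $G=G_m$ and $\tau=T^{-\delta}\log T$. We apply Lemma \ref{lem:FK} with $s=T$, $t=T+h$ and
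\[
\nu_r(x,y)=e^{-\beta(r)\bar G},\qquad\text{where }\bar G=z\cdot\bar v(x)-|z|^2\text{ and }z=y/r.
\]
For $y\in B$ and $r\in[T,T+h]$ we have $|z-m|\le CT^{-\delta}$. Hence $\bar G=G+O(T^{-\delta})$ and $\nu_r=(1+O(\tau))e^{-\beta(r)G}$. This gives (b). Together with \eqref{eq:P}, it also gives a constant $C_0$ such that, for each $y\in B$,
\begin{equation}\label{eq:pert}
\int(G+w-C_0\tau)u^2\nu_r\,dx\le2\ell\int|\nabla_xu|^2\nu_r\,dx.
\end{equation}

The part of $L_r$ that acts on $x$ is symmetric with respect to $\nu_r$. After integration by parts, the integral in (a) is
\[
-2\iint|\nabla_xu|^2\nu_r+\iint(2F+\Theta)u^2\nu_r,
\]
where
\[
\Theta=-(\partial_r+\bar v\cdot\nabla_y)\log\nu_r=\beta'(r)\bar G+g(r)(\bar v-2z)\cdot(\bar v-z)=\beta'(r)G+O(\tau/\ell).
\]
Take $F=(G+w/2-C_1\tau)/(4\ell)$. Since $\ell=o(T^\gamma)$, the number $k=1+2\ell\beta'(r)$ lies in $[1/2,2]$ for large $T$. If $C_1$ is large enough, then
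\[
2F+\Theta\le\frac{k}{2\ell}(G+w-C_0\tau),
\]
so (a) follows from \eqref{eq:pert}. With conditional probability at least $1-T^{-3}$, we thus have
\[
\int_{T+1}^{T+h}\Big(G(X_r)+\frac w2\Big)dr\le C_1\tau h+4\ell T^{2\delta}\le C\tau h.
\]
On the other hand, \eqref{eq:m} gives $|m_{T+h}|^2-|m|^2=\frac2T\int_{T+1}^{T+h}G(X_r)\,dr+O(h^2/T^2)$. The claim follows because $\tau=o(T^{-\delta/2})$.
\end{proof}

\subsection{Combining the estimates}\label{sec:end}

\begin{prop}\label{prop:poly}
Under the hypotheses of Theorem \ref{thm:main}, $\ord(m)<0$ almost surely.
\end{prop}

\begin{proof}
For a small $\delta>0$ and a large $T_0$, set $\eps_k=T_k^{-\delta}$, $T_{k+1}=(1+\eps_k)T_k$ and $x_k=|m_{T_k}|^2$. Note that $\sum T_k^{-3}<\infty$.

Suppose that $aD<\gamma$. Apply Proposition \ref{prop:static} with $K'=K$, and choose $\delta\le(1-\gamma')/4$. By Proposition \ref{prop:window} and Borel--Cantelli, almost surely for large $k$,
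\begin{equation}\label{eq:rec}
x_{k+1}\le(1-c\eps_k)x_k+\eps_kT_k^{-\delta/2}.
\end{equation}

Suppose instead that $a=4\gamma<4$. By \eqref{eq:quarter}, the first part of Proposition \ref{prop:static} applies to $K'=K\cap\{|m|\le1/4\}$, on which $D(m)\le3/16$. Use Proposition \ref{prop:window} with $\ell=CT^\gamma/\log T$ and $\delta\le(1-\gamma)/4$. Almost surely for large $k$, we get \eqref{eq:rec} if $x_k\le1/16$, and
\[
x_{k+1}\le x_k-\frac{\eps_k}{2\log T_k}\qquad\text{if }x_k>1/16.
\]
Since $\sum\eps_k/\log T_k=\infty$, the sequence visits $[0,1/16]$ infinitely often. By \eqref{eq:rec} it eventually stays there. So \eqref{eq:rec} holds for all large $k$ in this case too.

Let $0<\alpha<\min\{c,\delta/2\}$. As $T_{k+1}^{-\alpha}\ge(1-\alpha\eps_k)T_k^{-\alpha}$, induction in \eqref{eq:rec} gives $x_k=O(T_k^{-\alpha})$. Finally, $|m_t-m_{T_k}|\le2\eps_k$ on $[T_k,T_{k+1}]$.
\end{proof}

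We will use that a continuous Hilbert space valued local martingale $M$ satisfies
\begin{equation}\label{eq:mart}
\ord(M)\le\tfrac12\max\{\ord(\langle M\rangle),0\}\qquad\text{almost surely.}
\end{equation}
This follows by stopping when $\langle M\rangle$ reaches $2^k$ and applying Doob's inequality and Borel--Cantelli.

Let $R=(-\Delta)^{-1}$, acting on centered functions. The Green kernel and its gradient are integrable, uniformly in the pole, so $\|Rf\|_\infty+\|\nabla Rf\|_\infty\le C\|f\|_\infty$. For centered, bounded, measurable $f$ we have
\begin{equation}\label{eq:ito}
t\mu_t(f)+Rf(X_t)=Rf(X_0)+M^f_t-\int_0^t\big\langle\nabla Rf,\nabla(Z_s\cdot v)\big\rangle(X_s)\,ds,
\end{equation}
where $M^f$ is a martingale with $\langle M^f\rangle_t=2t\mu_t(|\nabla Rf|^2)$. For smooth $f$ this is It\^o's formula. The general case follows by approximating $f$ with $e^{\eps\Delta}f$, since the law of $X_s$ is absolutely continuous for $s>0$.

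\begin{lem}\label{lem:transfer}
Let $\eta\in(0,1/2]$ and suppose that $\ord(Z)\le-\eta$ almost surely. Then the conclusions of Theorem \ref{thm:main} hold with this $\eta$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:mart} and \eqref{eq:ito}. For the lower bound let $\eta=1/2$. We may assume that $f$ is real-valued, centered and not almost everywhere zero. Let $S_t$ be the left side of \eqref{eq:ito}. Then
\[
S_t^2=S_0^2+\langle M^f\rangle_t+2\int_0^tS_s\,dM_s^f+O\Big(\int_0^t|S_s||Z_s|\,ds\Big).
\]
On the event $\{\ord(S)<1/2\}$, every term other than $\langle M^f\rangle_t$ is $o(t)$. But the upper bound, applied to $|\nabla Rf|^2$, gives $\langle M^f\rangle_t/t\to2\,\cU(|\nabla Rf|^2)>0$. Hence this event is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=\ord(Y)$. By Proposition \ref{prop:poly}, almost surely $\theta<1$ and $Z_t\to0$. Define a smooth map $\Gamma$ from $\M$ to the Hilbert--Schmidt operators on $\cH$ by $\Gamma(x)z=\langle\nabla Rv,\nabla(z\cdot v)\rangle(x)$. Integration by parts shows that $\cU(\Gamma)=\Sigma:=\Cov_\cU(v)$. With $\Psi=R(\Gamma-\Sigma)$, It\^o's formula gives
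\[
d\big(\Psi(X_t)Z_t\big)=-(\Gamma(X_t)-\Sigma)Z_t\,dt+O\big(|\dot Z_t|+|Z_t|^2\big)dt+dM_t,
\]
where $d\langle M\rangle_t\le C|Z_t|^2dt$. Moreover, $|\dot Z_t|\le Ct^{-\gamma}|m_t|+Ct^{-1}\log t$. Inserting this in \eqref{eq:ito} with $f=v$, we obtain
\[
Y_t=E_t-\Sigma I_t,\qquad I_t=\int_{t_0}^tZ_s\,ds,\qquad\ord(E)\le\max\{\tfrac12,\,\theta-\gamma,\,2\theta-1\}.
\]
Thus $\dot I=g\,(E-\Sigma I)$, that is,
\[
I_t=\int_{t_0}^tg(s)\exp\Big(-\Sigma\int_s^tg\Big)E_s\,ds.
\]
Since $0\le\Sigma\le\Lambda_0$ and $g(r)\ge-\beta_0/r$, the exponential has norm at most $(t/s)^{\Lambda_0\beta_0}$. As $|g(s)|\le as^{-1}\log s$, we conclude that
\[
\theta\le\max\{\tfrac12,\,\Lambda_0\beta_0,\,\theta-\gamma,\,2\theta-1\}.
\]
Because $\theta<1$, this forces $\theta\le\max\{1/2,\Lambda_0\beta_0\}=1-\eta$. Hence $\ord(Z)\le-\eta$, and Lemma \ref{lem:transfer} applies.
\end{proof}

\section{Sharpness of the threshold}\label{sec:trap}

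This section proves Theorem \ref{thm:trap}. For $a>4$, a single well holds the process. For $4\gamma<a\le4$ we use a sequence of wells separated by alternately low and high barriers, and we lower $\beta$ during short, repeated time intervals. The high barriers are crossed mainly during these intervals and the low ones mainly outside them. The result is a net drift towards the first well.

\subsection{The kernel}

Fix $o\in\M$ and let $\varrho=d(o,\cdot)$. Choose $r_0>0$ such that $3r_0$ is less than the injectivity radius and $\cU(\varrho\le3r_0)\le1/4$. Let $\eps>0$ be small and let $J$ be even. Choose points
\[
r_0=s_0<x_1<s_1<\dots<x_J<s_J=2r_0
\]
and a smooth function $\varphi$ on $[0,2r_0]$ with $\varphi=1/2$ on $[0,x_1]$ and, for $1\le j\le J$,
\[
\big(\varphi(x_j),\varphi(s_j)\big)=\begin{cases}(\frac12,\ 1-\eps)&j\text{ odd},\\(\frac12+\eps^2,\ 1)&j\text{ even}.\end{cases}
\]
We require that these points are exactly the critical points of $\varphi$ in $[x_1,s_J]$, and that $\varphi''(s_j)<0$ for $j\ge1$. Set $v=\varphi(\varrho)$ on the ball $\{\varrho\le2r_0\}$. The volume condition allows us to extend $v$ smoothly to $\M$ with $\|v\|_\infty=1$ and $\cU(v)=0$. The wells are $W_1=[0,s_1)$ and $W_j=[s_{j-1},s_j)$ for $2\le j\le J$.

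The weights below will satisfy $\beta(t)\asymp\log t$ and $\beta'(t)\to0$. For large $T$, we condition on the event that $\varrho(X_t)<r_0$ for all $t\in[1,T]$. By Girsanov's theorem it has positive probability, and on it $|m_T-1/2|\le2/T$. Let
\[
\mathcal I=[\tfrac12-\eps^2,\tfrac12+3\eps^2],\qquad\sigma=\inf\{t\ge T:\varrho(X_t)=2r_0\text{ or }m_t\in\partial\mathcal I\}.
\]
It suffices to show that the conditional probability of $\{\sigma<\infty\}$ tends to $0$ as $T\to\infty$. On $[T,\sigma)$ we have $Z_t\asymp\log t$ and $\dot Z_t=o(1)$, uniformly. For $\zeta>0$, write $A_\zeta=\Delta-\zeta\nabla v\cdot\nabla$.

\begin{lem}\label{lem:pin}
The conditional probability of $\{\sigma<\infty,\ m_\sigma\in\partial\mathcal I\}$ tends to $0$ as $T\to\infty$.
\end{lem}

\begin{proof}
Since $v\ge1/2$ on the ball, the lower endpoint of $\mathcal I$ cannot be reached. Let $\theta=1/2+\eps^2$ and $\Phi=C_2(v-\theta)_+^3$, so that
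\[
v+A_\zeta\Phi=v+\Delta\Phi-3C_2\zeta(v-\theta)_+^2|\nabla v|^2.
\]
In the ball, the last term vanishes only where $v\le\theta$ or $\varrho\in\{s_1,\dots,s_J\}$. At these points $v+\Delta\Phi\le\theta$ if $C_2$ is large, because $\varphi''(s_j)<0$. By compactness, $v+A_\zeta\Phi\le\theta+\eps^2$ on the whole ball for large $\zeta$. It\^o's formula gives, for $T\le t\le\sigma$,
\[
tm_t\le(\tfrac12+2\eps^2)t+C+M_t,
\]
where $M$ is a martingale with $M_T=0$ and $\langle M\rangle_t\le Ct$. By the exponential martingale inequality, the probability that $C+M_t\ge\eps^2t$ for some $t\ge T$ tends to $0$.
\end{proof}

\subsection{Reduction to finitely many wells}

Let $h_j^+=\varphi(s_j)-\varphi(x_j)$ and $h_j^-=\varphi(s_{j-1})-\varphi(x_j)$.

\begin{lem}\label{lem:wells}
There are positive functions $k_j^+(\zeta)$ for $j<J$ and $k_j^-(\zeta)$ for $j>1$, with
\begin{equation}\label{eq:rates}
k_j^\pm=\zeta^{O(1)}e^{-\zeta h_j^\pm}\quad(\zeta\to\infty),\qquad|\partial_\zeta\log k_j^\pm|\le C,
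\end{equation}
for which the following holds. Put $k_1^-=k_J^+=0$. Let $0=u_1<u_2<\dots<u_J$ be adapted, absolutely continuous processes on $[T,\sigma]$ whose differences $d_j=u_{j+1}-u_j$ satisfy $\dot d_j=o(d_j)$, uniformly as $T\to\infty$. Then for large $T$ there is an It\^o process $\Xi\ge0$ on $[T,\sigma]$ such that $\Xi_T=0$, $\Xi_t=u_J(t)$ if $\varrho(X_t)=2r_0$, and the drift of $\Xi$ is at most
\begin{equation}\label{eq:drift}
\dot u_i+2k_i^+(Z_t)\,d_i-\tfrac12k_i^-(Z_t)\,d_{i-1}\qquad\text{when }\varrho(X_t)\in W_i.
\end{equation}
Terms containing $k_1^-$ or $k_J^+$ are omitted.
\end{lem}

\begin{proof}
Let $C_3=1+\sup\{|\Delta\varrho|:r_0\le\varrho\le2r_0\}$, $U(x)=\zeta\varphi(x)-C_3x$ and $z_j=\int_{s_{j-1}}^{s_j}e^{-U}$. For $1\le j<J$ define
\[
\omega_j(x)=\frac1{z_j}\int_{s_{j-1}}^xe^{-U}\ \text{ on }[s_{j-1},s_j],\qquad
\omega_j(x)=\frac1{z_{j+1}}\int_x^{s_{j+1}}e^{-U}\ \text{ on }[s_j,s_{j+1}],
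\]
and $\omega_j=0$ elsewhere. Set
\[
\hat z_j=\int\omega_je^U,\qquad H_j(\zeta,x)=\frac1{\hat z_j}\int_0^x\omega_je^U,\qquad k_j^+=\frac1{\hat z_jz_j},\qquad k_{j+1}^-=\frac1{\hat z_jz_{j+1}}.
\]
The function $H_j$ increases from $0$ to $1$ in $x$. It is $C^1$ with piecewise continuous $H_j''$, where primes denote derivatives in $x$. Since $H_j'\ge0$,
\begin{equation}\label{eq:AH}
A_\zeta\big(H_j(\varrho)\big)\le e^U(e^{-U}H_j')'-H_j'\le k_j^+1_{W_j}-k_{j+1}^-1_{W_{j+1}}-H_j'.
\end{equation}

The monotonicity of $\varphi$ gives $\omega_je^U\le C/z_j$ on $[s_{j-1},x_j]$ and $\omega_je^U\le C/z_{j+1}$ on $[x_{j+1},s_{j+1}]$. Laplace's method now shows that $z_j=\zeta^{O(1)}e^{-\zeta\varphi(x_j)}$ and $\hat z_j=\zeta^{O(1)}e^{\zeta\varphi(s_j)}$. The logarithmic $\zeta$-derivatives of $z_j$, $\omega_j$, $e^U$ and $\hat z_j$ are bounded, because $\varphi$ is. This proves \eqref{eq:rates}, and also $|\partial_\zeta H_j|\le C\min\{H_j,1-H_j\}$.

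On the two outer intervals just considered, $H_j'\le Ck_j^+$ and $H_j'\le Ck_{j+1}^-$, respectively. In between, $e^{C_3x}H_j'$ is nondecreasing on $[x_j,s_j]$ and nonincreasing on $[s_j,x_{j+1}]$. Integrating $H_j'$ from the left or from the right, we obtain
\begin{equation}\label{eq:err}
|H_j-1_{\{x\ge s_j\}}|+|\partial_\zeta H_j|\le C\big(H_j'+k_j^+1_{W_j}+k_{j+1}^-1_{W_{j+1}}\big).
\end{equation}
Let $\Xi_t=\sum_{j<J}d_j(t)H_j(Z_t,\varrho(X_t))$. When $\varrho(X_t)\in W_i$, its drift is
\[
\dot u_i+\sum_{j<J}\Big(\dot d_j\,(H_j-1_{\{j<i\}})+d_j\dot Z_t\,\partial_\zeta H_j+d_jA_{Z_t}\big(H_j(\varrho)\big)\Big).
\]
As $\dot d_j/d_j$ and $\dot Z_t$ are $o(1)$, the bound \eqref{eq:drift} follows from \eqref{eq:AH} and \eqref{eq:err}.
\end{proof}

\subsection{Choosing the weight}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
By Lemma \ref{lem:pin}, we only need to show that the conditional probability $p_T$ of $\{\sigma<\infty,\ \varrho(X_\sigma)=2r_0\}$ tends to $0$. All estimates below hold for large $t$, uniformly in $m\in\mathcal I$. The constants in exponents of the form $O(\eps)$ do not depend on $J$. Note that $mh_j^\pm=1/4+O(\eps)$ for all barriers that occur.

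1.) Let $a>4$ and $\beta(t)=b\log(t+1)$ with $b\in(4,a)$. Take $J=2$ and $u_2=1$. The drift of $\Xi$ is at most $2k_1^+\le t^{-b/4+O(\eps)}$, which is integrable if $\eps$ is small. Optional stopping gives $p_T\to0$.

2.) Let $4\gamma<a\le4$. Decreasing $a$ if necessary, we may assume that $a<4$. Fix $q\in(\gamma,a/4)$, and set $p=q+\eps(1-\eps)/4$, $t_1=2$ and $t_{l+1}=t_l+t_l^p$. Let $\chi\colon\R\to[0,1]$ be smooth, supported in $(0,1)$ and equal to $1$ on $[1/3,2/3]$. Define
\[
\beta(t)=\Big(a-\eps\chi\big((t-t_l)/t_l^q\big)\Big)\log t\qquad\text{for }t\in[t_l,t_{l+1}],
\]
and extend $\beta$ smoothly and nonnegatively to $[0,2]$. Then $|\beta'(t)|\le Ct^{-q}\log t$, so Assumption \ref{ass:beta} holds.

We regard $k_j^\pm(\beta(t)m)$ as a function of $(t,m)$. A bar denotes the time average, at fixed $m$, over the interval $[t_l,t_{l+1})$ that contains $t$. By \eqref{eq:rates},
\[
\bar k_j^\pm=t^{o(1)}\big(t^{-amh_j^\pm}+t^{q-p}\,t^{-(a-\eps)mh_j^\pm}\big)=t^{-\psi_j^\pm+o(1)},
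\]
where
\[
\psi_j^\pm=amh_j^\pm-\eps\Big(mh_j^\pm-\frac{1-\eps}4\Big)_+.
\]
For odd $j$, both $mh_j^+$ and $mh_{j+1}^-$ equal $1/4-\eps/2+O(\eps^2)$. For even $j$, both equal $1/4+O(\eps^2)$. So for small $\eps$ the $\psi_j^\pm$ are affine in $m\in\mathcal I$, and
\begin{equation}\label{eq:ratchet}
\psi_j^+-\psi_{j+1}^-=\begin{cases}am\eps^2&j\text{ odd},\\-(a-\eps)m\eps^2&j\text{ even}.\end{cases}
\end{equation}

3.) For $1\le j<J$ define $w_j(t,m)=t^{\alpha_j(m)}$, where
\[
\alpha_1=-2,\qquad\alpha_j=\alpha_{j-1}+\psi_j^+-\psi_j^--\eps^4.
\]
Then $\alpha_j-\alpha_{j-1}=O(\eps)$. By \eqref{eq:ratchet} and periodicity in $j$,
\[
\alpha_{j+2}-\alpha_j=m\eps^3-2\eps^4\ge\eps^3/4.
\]
It follows that $w_1+\dots+w_j\le t^{O(\eps)}w_j$. We choose $J$, depending on $\eps$, so large that $\alpha_{J-1}\ge1$ on $\mathcal I$.

For $2\le j\le J$ let $f_j=4k_j^+w_j-\frac14k_j^-w_{j-1}$, with the first term omitted if $j=J$. By the definition of $\alpha_j$, the average of the first term is smaller than that of the second by a factor $t^{-\eps^4+o(1)}$. Hence
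\begin{equation}\label{eq:f}
\bar f_j\le-t^{-a/4-O(\eps)}w_{j-1},\qquad|f_j|+|\partial_mf_j|\le t^{-a/4+O(\eps)}w_{j-1}.
\end{equation}
Define the correctors
\[
c_j(t,m)=-\int_{t_l}^t\big(f_j-\bar f_j\big)(s,m)\,ds\qquad\text{for }t\in[t_l,t_{l+1}].
\]
They vanish at every $t_l$, so they are continuous, and $|c_j|+|\partial_mc_j|\le t^{p-a/4+O(\eps)}w_{j-1}$.

4.) Set $u_1=0$ and $u_j=w_1+\dots+w_{j-1}+c_j$ for $j\ge2$, evaluated at $(t,m_t)$. Recall that $|\dot m_t|\le2/t$, $p=q+O(\eps)$ and $q<a/4$. For small $\eps$ we therefore have $d_j=(1+o(1))w_j$ and $\dot d_j=o(w_j)$, so Lemma \ref{lem:wells} applies. On $W_j$ with $j\ge2$, the drift of $\Xi$ is at most
\[
\dot u_j+f_j\le\bar f_j+t^{-1+O(\eps)}w_{j-1}.
\]
For small $\eps$ this is negative, by \eqref{eq:f} and $a<4$. On $W_1$ the drift is at most $4k_1^+w_1\le t^{-2}$. Thus $\Xi_t+1/t$, stopped at $\sigma$, is a nonnegative supermartingale starting from $1/T$. If $\varrho(X_\sigma)=2r_0$, then $\Xi_\sigma\ge d_{J-1}\ge1$. Hence $p_T\le1/T$.
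\end{proof}

\section{A closer look at kernels that commute with the Laplacian}\label{sec:diag}

In this section $V$ satisfies Assumption \ref{ass:V} and has the form
\[
V(x,y)=\sum_{k\ge1}a_ke_k(x)e_k(y),\qquad a_k\ge0.
\]
This is the class of \cite{BG}, without the restriction to finite rank. It contains the kernel $\cos d(x,y)$ on $\mathbb S^n$ and the translation invariant kernels on flat tori that satisfy Assumption \ref{ass:V}. For such kernels the value of $D$ plays no role.

\begin{thm}\label{thm:diag}
Let $\beta$ be continuous and nonnegative.
\begin{enumerate}
\item Almost surely, $\ord(m)\le-1/2$. In particular, if all $a_k$ are positive, then $\mu_t\to\cU$ weakly almost surely, with no further condition on $\beta$.
\item If $\beta(t)\le t^{o(1)}$, the conclusions of Theorem \ref{thm:main} hold with $\eta=1/2$.
\item If $\beta$ is $C^1$ and $\beta(t)/t$ is nonincreasing on $[t_0,\infty)$, then the bound \eqref{eq:main} holds with $\eta=1/2$ for all $f\in C^\infty(\M)$.
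\end{enumerate}
\end{thm}

\begin{proof}
Take $\cH=\ell^2$ and $v=(\sqrt{a_k}\,e_k)_k$. With $A=\operatorname{diag}(\lambda_k)$, we have $\Delta v=-Av$.

1.) Let
\[
Q_t=\tfrac12Y_t\cdot AY_t+Y_t\cdot v(X_t)+\lambda_1^{-1}\ge\tfrac{\lambda_1}4|Y_t|^2.
\]
In It\^o's formula the terms $Y_t\cdot Av(X_t)$ and $Y_t\cdot\Delta v(X_t)$ cancel, leaving
\[
dQ_t=\big(|v|^2-g(t)|\nabla(Y_t\cdot v)|^2\big)(X_t)\,dt+dM_t,\qquad d\langle M\rangle_t\le CQ_t\,dt.
\]
The drift is at most $1$, so induction gives $\E Q_t^j\le C_j(1+t)^j$ for all $j\ge1$. Borel--Cantelli at integer times and $|\dot Y|\le1$ yield $\ord(Y)\le1/2$. If all $a_k$ are positive, then $\mu_t(e_k)\to0$ for all $k$, which implies weak convergence.

2.) Here $\ord(Z)\le-1/2$ by the first part, and Lemma \ref{lem:transfer} applies.

3.) Let $\cU(f)=0$ and $\delta\in(0,1)$. We use Lemma \ref{lem:FK} with $s=t_0$, $t=T$ and a time-dependent version of the Gaussian density of \cite{BG},
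\[
\nu_r(x,y)=\exp\big(-\tfrac12g(r)\,y\cdot Ay\big).
\]
Condition (b) holds because $\nu\le1$, $Y_{t_0+1}\cdot AY_{t_0+1}\le C$ and $\lambda_N\le CN^2$. The first order part of $L_r$ is divergence free with respect to $\nu_r\,dx\,dy$, and $\partial_r\nu_r\ge0$. Since $\nu_r$ does not depend on $x$, condition (a) holds as soon as $\cU(Fu^2)\le\cU(|\nabla u|^2)$ for all $u\in C^1(\M)$. By \eqref{eq:CS} with $\pi=\cU$ and $\phi=f$, and the Poincar\'e inequality, this is true for $F=T^{-1/2}f-C/T$ with $C$ large. Hence
\[
\PP\big(T\mu_T(f)>CT^{1/2+2\delta}\big)\le T^{-3}
\]
for large $T$. Apply this to $\pm f$ at integer times, use Borel--Cantelli, and let $\delta\downarrow0$.
\end{proof}

\end{document}
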